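\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Exact gravitational dipoles made of collisionless matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gravitational dipole, whose mass $M=mr$ and angular momentum $J=jr$ grow linearly with the radius, was proposed as an approximate metric with a singular center and no matter model. We construct it as an exact solution of the Einstein--Vlasov system for every $j$ and every $0<m<1/3$. The metric is smooth, geodesically complete and globally hyperbolic. It is elementary outside a core, and its geodesics are given by quadratures. More generally, any functions $M(r)$ and $J(r)$ obeying suitable inequalities are the mass and angular momentum of a collisionless gas whose metric has exactly the Lense--Thirring form. We also find how little mass a dipole needs. For matter with non-negative pressures, a metric that approaches flatness as $r^{\alpha-1}$ has $J=O(r^{(3\alpha+1)/2})$, and our solutions attain this bound for every $0<\alpha<1$. Linear growth of $J$ thus requires $\alpha\ge1/3$, and $\alpha=1/3$ occurs.
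\end{abstract}

\section{Introduction}

The study of cosmic defects has made it familiar that a gravitating source need not be localized. The mass of a global monopole \cite{BV} is proportional to the radius, and a spinning string \cite{Maz} carries a fixed angular momentum per unit length. Puszkarz \cite{Pus} combined these features. He put $M=mr$ and $J=jr$ in the Kerr metric, expanded in small parameters, and obtained
\begin{equation}\label{pus}
ds^2=-(dt+A\sin^2\theta\,d\phi)^2+d\varrho^2+B\varrho^2(d\theta^2+\sin^2\theta\,d\phi^2)
\end{equation}
with $B=1-2m$. He called the case $B=1$ the gravitational dipole. (We set Newton's constant and the speed of light to $1$, and reverse his signature and his orientation of $\phi$.) This metric is singular at the center and has closed timelike curves nearby, and the nature of its source was left open. For $B=1$ it also violates the null energy condition, as we show in the appendix. The question is therefore whether ordinary matter can produce a corrected version of it.

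The triplet field of the monopole is not a promising candidate. Pan and Wang \cite{PW} have shown that it cannot support frame dragging in the regular, circular, stationary configurations they consider. We use a collisionless gas instead. Rotating solutions of the Einstein--Vlasov system were obtained by Andr\'easson, Kunze and Rein \cite{AKR}, by Thaller \cite{Tha} for charged particles, and by Jabiri \cite{Jab} around a Kerr black hole; see the review \cite{AA}. These constructions perturb a known solution. They do not give the metric explicitly, and the profiles of mass and angular momentum are not prescribed. Explicit rotating solutions are known for infinitely thin disks \cite{BL}. We know of none in which the gas fills a volume around a regular center.

The metrics we use are those of Lense and Thirring with the square completed. They have an exact Killing tensor \cite{BBSV,GK,GHKMS}, but have mostly served as approximations for slow rotation. The authors of \cite{GOKK} ask whether exact solutions can have this form, and exhibit a black hole of Einstein--Maxwell--dilaton--axion theory that does.

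We show here that a large class of these metrics, containing two free functions, solve the Einstein--Vlasov system exactly. The dipole is one of them. The construction borrows three classical ideas: Einstein's cluster of particles on circular orbits \cite{Ein}, Lynden-Bell's observation that a spherical Newtonian cluster can rotate if one sense of revolution is favored \cite{LB}, and Eddington's recovery of a distribution function by Abel inversion \cite{Edd} (see \cite{Gun} for a relativistic version). The new step is to split the full Einstein tensor, with its non-spherical terms quadratic in the spin, according to the inclination of the orbits. This leaves a system of integral equations in one variable, which has a positive solution.

Section 2 gives the metric, the main theorem, and the limits of its range. Section 3 solves the motion of test particles, and Section 4 builds the source out of those particles. The curvature is computed in the appendix.

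\section{The metric of the dipole and the conditions under which it is exact}

We consider
\begin{equation}\label{metric}
ds^2=-N^2dt^2+\frac{dr^2}{h}+r^2d\theta^2+r^2\sin^2\theta\,(d\phi-\omega\,dt)^2,
\end{equation}
where $N$, $h$ and $\omega$ depend on $r$ only. A prime denotes $d/dr$, and a dot denotes $d/dx$ with $x=\ln r$. We write
\begin{equation}\label{defs}
h=1-\frac{2M}{r},\qquad \beta=\frac{rN'}{N},\qquad
w=-\frac{r^2\omega'}{N}=\frac{6J}{r^2\sqrt h}.
\end{equation}
Then $M(r)$ is the Hawking mass and $J(r)$ the Komar angular momentum of the sphere of radius $r$. We prescribe both, and determine $N$ and $\omega$ by quadratures from
\begin{equation}\label{beta}
\beta=\frac{M(1+\eps^2M')}{r-2M},\qquad \omega(\infty)=0 .
\end{equation}
For $\eps=0$ and $J=0$ this is Einstein's cluster. The constant $\eps$ will measure the eccentricity of the orbits. Nothing will be neglected in either $\eps$ or $J$.

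For $Y>0$ we write $X=O_*(Y)$ if $X$ and each of its $x$-derivatives is bounded on $r>0$ by a constant times $Y$. Derivatives with respect to the inclination $c$, introduced below, are included whenever it is present. We write $X\asymp Y$ if moreover $X\ge Y/C$.

Assume that $M/r^3$ and $J/r^5$ are smooth functions of $r^2\ge0$, that $M'>0$ for $r>0$, and that for some $0<\eta<1$
\begin{gather}
M'=O_*(M'),\quad J'=O_*\big(M'\sqrt{Mr}\big),\quad J=O_*\big(\eps\, r^{3/2}\sqrt{MM'}\big),\label{Ha}\\
r-3M\ge\eta r,\qquad r^2M'+M(r-6M)\ge\eta Mr,\label{Hb}\\
|J'|\le(1-\eta)\,\frac{rM'\sqrt{Mr}}{3(r-2M)}.\label{Hc}
\end{gather}
Conditions (\ref{Hb}) say that the circular orbits of the static cluster are timelike and stable. Condition (\ref{Hc}) will keep the number of retrograde particles positive. From now on, all constants depend only on $\eta$ and on the constants in (\ref{Ha}), unless we say otherwise.

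\medskip
\noindent{\bf Theorem.} {\it There is $\eps_0>0$ with the following property. If (\ref{Ha})--(\ref{Hc}) hold with $0<\eps\le\eps_0$, then (\ref{metric})--(\ref{beta}) define a smooth, geodesically complete, globally hyperbolic metric on $\mathbb R^4$ which solves the Einstein--Vlasov system. That is, there is a function $f\ge0$ on the unit mass shell, constant along geodesics, such that in an orthonormal frame}
\begin{equation}\label{EV}
G^{ab}=8\pi\int f\,p^ap^b\,\frac{d^3p}{p^0}\qquad(r>0).
\end{equation}
{\it The function $f$ is smooth for $r>0$ and locally integrable across the center. No orbit on which it is positive reaches the center, and the stress tensor extends smoothly there.}
\medskip

The proof occupies Sections 3 and 4. We record here the estimates that it uses. The first condition in (\ref{Ha}) gives $M\ge\int_{r/e}^rM'\,dr\ge rM'/C$, and hence $M=O_*(M)$. Put $\beta_0=M/(r-2M)$. For small $\eps$ we have
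\begin{equation}\label{est}
\beta=\beta_0\big(1+O_*(\eps^2)\big)\asymp\frac Mr,\qquad
\beta\le1-\frac\eta2,\qquad w=O_*(\eps\beta).
\end{equation}
Thus $N$ increases and $N/r^{1-\eta/2}$ does not. The integral $\omega=\int_r^\infty wNr^{-2}dr$ therefore converges, with $r|\omega|\le C\eps N$. The functions $(1-h)/r^2$, $N$ and $\omega$ are smooth in $r^2$, so the metric is smooth at the center.

Let us now obtain the dipole. Fix a smooth nondecreasing function $S(\rho)$ which equals $\rho^2$ near $0$ and equals $1$ for $\rho\ge1$. For $0<m<1/3$ and any $j$, take
\[
M=mr\,S(r/r_0),\qquad J=jr\,S(r/r_0)^2 .
\]
Since $rM'\ge M$, conditions (\ref{Hb}) hold with $\eta=\min(1-3m,\frac12)$. Put $\vartheta=|j|/(m^{3/2}r_0)$. From $M'\asymp mS$ and $\sqrt S\le Cr/r_0$ we get
\[
J'=O_*\big(\vartheta M'\sqrt{Mr}\big),\qquad J=O_*\big(\vartheta r^{3/2}\sqrt{MM'}\big),
\]
with constants that depend only on $S$. So the theorem applies whenever
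\begin{equation}\label{core}
r_0\ge C\,|j|/m^{3/2},
\end{equation}
with $C$ depending only on $\eta$ and $S$. This is the scaling that \cite{Pus} found heuristically for the inner radius of a rotating shell. For $r\ge r_0$ we have exactly $M=mr$ and $J=jr$, and the solution is
\begin{gather}
ds^2=-N^2dt^2+\frac{dr^2}{1-2m}+r^2d\theta^2
+r^2\sin^2\theta\Big(d\phi-\frac{AN}{r^2}\,dt\Big)^2,\label{dipole}\\
N=\Big(\frac r{r_0}\Big)^{\beta},\qquad
\beta=\frac{m(1+\eps^2m)}{1-2m},\qquad
A=\frac{6j}{(2-\beta)\sqrt{1-2m}}.\nonumber
\end{gather}
To first order in $A$ this is (\ref{pus}) with $B=1-2m$, except that $N\,dt$ replaces $dt$. As $m\to0$ we have $N\to1$ at fixed $r/r_0$. The relation between the constants then becomes $A=3j$, in place of the value $2j$ obtained in \cite{Pus} by substitution in the Kerr metric.

The range of $m$ cannot be enlarged beyond its endpoint. Consider any metric (\ref{metric}) generated by a collisionless gas, with arbitrary $N$ and $\omega$, and with $M=mr$ for large $r$. On the axis, $r^2G^{11}=P_0$ and $r^2G^{22}=r^2G^{33}=\tau$, in the notation of the appendix. Positivity of the pressure gives $P_0\ge0$, that is, $\beta\ge m/(1-2m)$. The sign of the trace gives $P_0+2\tau\le2m$. By (\ref{B0}),
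\[
\dot P_0=2\tau-\beta(2m+P_0)\le 2m(1-\beta)\le\frac{2m(1-3m)}{1-2m}.
\]
If $m>1/3$, this contradicts $P_0\ge0$ for large $r$.

The model of \cite{Pus} was meant to isolate the effect of spin from that of mass, so we ask next how much mass can be removed. Here we need not assume the form (\ref{metric}). Take any stationary axisymmetric metric whose Cartesian components differ from the flat ones by $O(r^{\alpha-1})$, where $0\le\alpha<1$, and suppose that each of the first two derivatives gains a power of $r$. Assume that the matrix $T^{\mu\nu}$ is positive semidefinite. This holds for any gas of massive or massless particles, and for a perfect fluid with non-negative density and pressure. We claim that
\begin{equation}\label{virial}
J(r)=O\big(r^{(3\alpha+1)/2}\big).
\end{equation}

Indeed, $T^{\mu\nu}=O(r^{\alpha-3})$, so conservation gives $\partial_kT^{ik}=O(r^{2\alpha-5})$. Let $n_i$ be the Euclidean radial unit vector, and put $T^\perp=(\delta_{ik}-n_in_k)T^{ik}\ge0$. Then
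\[
\partial_k(T^{ik}n_i)=T^\perp/r+O(r^{2\alpha-5}).
\]
Integrate over $r>r_1$. The flux at infinity vanishes, and $T^{ik}n_in_k\ge0$ on the inner boundary. Hence $\int_{r>r_1}T^\perp/r\le Cr_1^{2\alpha-2}$. On the shell $r_1<r<2r_1$ we therefore have
\[
\int T^\perp\le Cr_1^{2\alpha-1},\qquad \int T^{tt}\le Cr_1^{\alpha}.
\]
The change in $J$ across any concentric part of this shell is the integral of $T^t{}_\phi\sqrt{-g}$, and positivity gives
\[
|T^t{}_\phi|\sqrt{-g}\le r\,(T^{tt}T^\perp)^{1/2}+O(r^{2\alpha-3}).
\]
By the Cauchy--Schwarz inequality the change is at most $Cr_1^{(3\alpha+1)/2}+Cr_1^{2\alpha}$. Summing over dyadic shells proves (\ref{virial}).

The bound is attained for every $0<\alpha<1$. With $\rho=r/r_0$ and $0<\mu\le1/12$, take
\begin{equation}\label{family}
M=\mu r_0\,\rho^3(1+\rho^2)^{(\alpha-3)/2},\qquad J=\vartheta\sqrt{M^3r}.
\end{equation}
Here $rM'\asymp M\le r/12$. So (\ref{Hb}) holds with $\eta=1/2$, and (\ref{Ha}) and (\ref{Hc}) hold for small $\vartheta>0$. With $N(\infty)=1$ the metric is flat up to $O(r^{\alpha-1})$, and $J$ grows as $r^{(3\alpha+1)/2}$. For $\alpha=1/3$ we obtain
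\[
J/r\to j=\vartheta\mu^{3/2}r_0,\qquad g_{t\phi}\to-3j\sin^2\theta .
\]
This is an exact solution with the dipole term of (\ref{pus}), with no deficit of solid angle, and with corrections $O(r^{-2/3})$. By (\ref{virial}), no solution with such matter and $J\sim jr\ne0$ approaches flatness with a larger power.

The theorem also covers finite masses. Take $M$ as in (\ref{family}) with $\alpha=0$, and $J=J_\infty\rho^5(1+\rho^2)^{-5/2}$. A comparison of powers verifies (\ref{Ha})--(\ref{Hc}) for small $J_\infty/r_0^2$. The result is an asymptotically flat rotating Plummer sphere.

Finally, the gas need not rotate slowly. Suppose that $rM'\asymp M$ and $M/r\le\eps^2$. The second condition in (\ref{Ha}) gives $J=O_*(\sqrt{M^3r})$, which then implies the third. In such a weak field the size of $J$ is limited only by (\ref{Hc}), which allows about a third of the angular momentum of equatorial corotation.

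\section{The motion of test particles}

We use the orthonormal frame
\[
e_0=\frac{\partial_t+\omega\partial_\phi}{N},\qquad e_1=\sqrt h\,\partial_r,\qquad
e_2=\frac{\partial_\theta}{r},\qquad e_3=\frac{\partial_\phi}{r\sin\theta}.
\]
The geodesic Hamiltonian is half of
\[
-\frac{(E-\omega L)^2}{N^2}+hp_r^2+\frac{\ell^2}{r^2},\qquad
E=-p_t,\quad L=p_\phi,\quad \ell^2=p_\theta^2+\frac{L^2}{\sin^2\theta}.
\]
Thus $E$, $L$ and $\ell$ are conserved \cite{BBSV,GK}. For $\ell>0$, so is the cosine of the inclination, $c=L/\ell\in[-1,1]$. For a particle of unit mass put
\begin{equation}\label{R}
\E=p^0=\frac{E-c\omega\ell}{N},\qquad q=\frac\ell r,\qquad R=(p^1)^2=\E^2-1-q^2 .
\end{equation}
With proper time $\lambda$ and $d\Psi=\ell\,d\lambda/r^2$, the motion is given by
\begin{gather*}
\frac{dt}{d\lambda}=\frac{\E}{N},\qquad \Big(\frac{dr}{d\lambda}\Big)^2=hR,\\
\cos\theta=\sqrt{1-c^2}\,\sin\Psi,\qquad
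\phi=\phi_0+\int\omega\,dt+\arctan(c\tan\Psi).
\end{gather*}
For light one omits the $1$ in $R$. Every orbit lies in a plane of fixed inclination which turns about the axis at the rate $\omega(r)$. In the field (\ref{dipole}) this rate is $AN/r^2$. There $N\to\infty$, so all massive particles are bound, in contrast with the open trajectories reported in \cite{Pus}.

For the metrics of the theorem, $\omega$ and $1/N$ are bounded. Along a geodesic of any causal type, $\E$ and hence all frame components of the momentum are bounded. The geodesic therefore stays in a compact part of phase space for bounded $\lambda$, and is complete. Along a causal curve, $t$ is strictly monotone and $|dr/dt|\le N\le C(1+r)$, with $C$ depending on the solution. Such a curve cannot escape in finite $t$, so the surfaces of constant $t$ are Cauchy surfaces.

The source will consist of particles on nearly spherical orbits, and we now describe these uniformly in $r$. At fixed $E,\ell,c$ we have
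\begin{gather}
\dot\E=-\beta\E+cwq,\qquad \dot q=-q,\label{ode}\\
\tfrac12\dot R=q^2+cw\E q-\beta\E^2=(q-v_+\E)(q+v_-\E),\label{Rdot}
\end{gather}
where
\[
v_\pm=\sqrt{\beta+c^2w^2/4}\mp cw/2=\sqrt\beta\,\big(1+O_*(\eps)\big).
\]
Note that $v_-(c)=v_+(-c)$. An orbit of constant $r$ has $R=0$ and $q=v_+\E$, so that $\E=\E_*=(1-v_+^2)^{-1/2}$. Differentiating (\ref{Rdot}) on such an orbit gives $\frac12\ddot R=-\E_*^2\Theta$, where
\begin{align}
\Theta&=(v_++v_-)\big(\dot v_++v_+(1-v_+^2)\big)\nonumber\\
&=\frac{r^2M'+M(r-6M)}{(r-2M)^2}+O_*(\eps\beta)\ \asymp\ \beta.\label{Theta}
\end{align}
The second line uses (\ref{est}), the value of $\dot\beta_0+2\beta_0(1-\beta_0)$, and (\ref{Hb}).

Consider next the orbit with a turning point at $x=y$ and with $q(y)=\zeta\sqrt{\beta(y)}$. By (\ref{ode}) and (\ref{Rdot}),
\[
R=\beta(y)\,(y-x)\,Z(x,y,\zeta,c),
\]
where $Z$ and all its derivatives are bounded for $|x-y|\le1$ and bounded $\zeta$. At $x=y$ the function $Z$ vanishes for $\zeta=v_+\E_*/\sqrt\beta\asymp1$, and at that point
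\[
\partial_xZ=\frac{\E_*^2\Theta}{\beta}\asymp1,\qquad
-\partial_\zeta Z=\frac{2\E_*(v_++v_-)(1-v_+^2)}{\sqrt\beta}\asymp1 .
\]
The implicit function theorem now gives a constant $d>0$, independent of $y$ and $c$, with the following property. Whenever $0\le y-y_-\le2d$, there is a unique nearby $\zeta$ with $Z(y_-,y,\zeta,c)=0$. This orbit has pericenter $y_-$ and apocenter $y$, and between them
\begin{equation}\label{fact}
R=\beta(y)\,\kappa\,(y-x)(x-y_-).
\end{equation}
The function $\kappa(x,y_-,y,c)$ is bounded away from zero, and it and all its derivatives are bounded. At $x=y_-=y$ we have $\beta\kappa=\E_*^2\Theta$.

At fixed $c$, the map $(y_-,y)\mapsto(E,\ell)$ is a local diffeomorphism for $y_-<y$. Indeed, $\partial\zeta/\partial y_-\ne0$, and at fixed $\ell$ we have $\partial E/\partial y\ne0$ because $\dot R(y)\ne0$. Thus the orbits with $0<y-y_-<2d$ fill an open set of phase space, on which $y_-$, $y$ and $c$ are smooth constants of motion.

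\section{The matter that generates the metric}

Let $f$ be a function of $(y_-,y,c)$, vanishing on all other orbits. It is constant along geodesics, so only (\ref{EV}) has to be arranged. Write $p^2=q\sin\psi$ and $p^3=q\cos\psi$. Then $c=\sin\theta\cos\psi$, and for each sign of $p^1$
\[
\frac{d^3p}{p^0}=\frac{\ell\,d\ell\,dE\,d\psi}{Nr^2\sqrt R}.
\]
At fixed $c$ put $d\nu=32\pi^2\ell f\,dE\,d\ell$, and define four functions of $(x,c)$ by integrating over the orbits that cross $x$:
\begin{equation}\label{mom}
(U,V,Q,P)=\frac1N\int(\E^2,\ \E q,\ q^2,\ R)\,\frac{d\nu}{\sqrt R}.
\end{equation}
Let $\langle\cdot\rangle$ be the average over $\psi$, with $c=\sin\theta\cos\psi$. The components $00$, $03$, $11$, $22$, $33$ of $8\pi r^2T^{ab}$ are
\begin{equation}\label{avg}
\langle U\rangle,\qquad\langle V\cos\psi\rangle,\qquad\langle P\rangle,\qquad
\langle Q\sin^2\psi\rangle,\qquad\langle Q\cos^2\psi\rangle .
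\end{equation}
The others vanish by the symmetries $p^1\to-p^1$ and $\psi\to-\psi$. Only the parts of $U,Q,P$ that are even in $c$, and the part of $V$ that is odd, contribute to (\ref{avg}). Moreover, differentiating $NP=\int\sqrt R\,d\nu$ and using (\ref{Rdot}) gives
\begin{equation}\label{cons}
\dot P+\beta P=Q+cwV-\beta U .
\end{equation}

The Einstein tensor has the same structure. We have
\[
\langle c^2\rangle=\tfrac12\sin^2\theta,\quad
\langle c\cos\psi\rangle=\tfrac12\sin\theta,\quad
\langle c^2\cos^2\psi\rangle=3\langle c^2\sin^2\psi\rangle=\tfrac38\sin^2\theta .
\]
Hence the components (\ref{G}) of $r^2G^{ab}$ are exactly the averages (\ref{avg}) of
\begin{equation}\label{target}
\begin{aligned}
U_G&=2M'-2\sigma c^2,& V_G&=6c\sqrt h\,J'/r,\\
Q_G&=2\tau-8\sigma c^2,\qquad& P_G&=2\eps^2MM'/r+2\sigma c^2,
\end{aligned}
\end{equation}
where $\sigma=9J^2/r^4$. By (\ref{B0}) and (\ref{B2}), these four functions also satisfy (\ref{cons}).

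It follows that (\ref{EV}) holds once the two equations
\begin{gather}
\tfrac12\big[v_-U(c)+V(c)\big]+\tfrac12\big[v_-U(-c)-V(-c)\big]=\Lambda,\label{eq1}\\
P(c)=P_G\label{eq2}
\end{gather}
hold for all $x$ and $c$. Here $\Lambda=v_-U_G+V_G$, and $v_-$ is evaluated at $c$ throughout. To see this, let $\Delta U$ be the even part of $U-U_G$, and $\Delta V$ the odd part of $V-V_G$. Equation (\ref{eq1}) at $c$ and at $-c$ reads
\[
v_-\Delta U+\Delta V=0,\qquad v_+\Delta U-\Delta V=0,
\]
so both vanish. The even part of (\ref{cons}) and (\ref{eq2}) then show that the even part of $Q$ is $Q_G$.

Both right-hand sides are positive. Condition (\ref{Hc}) is the inequality $3\sqrt h\,|J'|/(rM')\le(1-\eta)\sqrt{\beta_0}$, and (\ref{Ha}) gives $\sigma=O_*(\eps^2M'\beta)$. Therefore
\begin{equation}\label{pos}
\Lambda=2M'\Big(\sqrt{\beta_0}+\frac{3c\sqrt h\,J'}{rM'}+O_*(\eps\sqrt\beta)\Big)\asymp M'\sqrt\beta,
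\qquad P_G\asymp\eps^2M'\beta .
\end{equation}
Define
\[
W=\frac{2N\Lambda\sqrt\Theta}{\E_*(v_++v_-)},\qquad
P_*=\frac{2\Lambda\Theta}{v_++v_-},\qquad H=\frac{P_G}{\eps^2P_*}.
\]
By (\ref{Theta}) and (\ref{pos}), $H\asymp1$. Choose constants $0<H_-\le H\le H_+$, and put $s_1^2=2H_-$ and $s_2^2=8H_+$.

We use two populations of particles, one colder and one hotter than the required mean. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For a small $\delta>0$, to be fixed below, set
\[
b_i(u)=\frac{e^{-u/s_i}}{\pi s_i}\big(1-\chi(u/\delta)\big),
\]
and take
\begin{equation}\label{ansatz}
d\nu=W(y,c)\,\chi\Big(\frac{y-y_-}{d}\Big)\sum_{i=1}^2F_i(y,c)\,
b_i\Big(\frac{y-y_-}{\eps}\Big)\frac{dy_-\,dy}{\eps}.
\end{equation}
The unknowns are $F_1$ and $F_2$. If they are smooth and positive, then (\ref{ansatz}) defines $f\ge0$. This $f$ is smooth for $r>0$, because its support has $\delta\eps/2\le y-y_-\le d$ and so lies inside the open set found in Section 3.

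Substitute $y=x+\eps u$ and $y_-=x-\eps z$, and use (\ref{fact}). Divide (\ref{eq1}) by $\Lambda$ and (\ref{eq2}) by $\eps^2P_*$. The equations become
\begin{equation}\label{sys}
\sum_i\big(K_1[b_i,a]F_i+K_1[b_i,\tilde a]\tilde F_i\big)=1,\qquad
\sum_iK_2[b_i,\hat a]F_i=H,
\end{equation}
where $\tilde F_i(y,c)=F_i(y,-c)$ and
\[
K_k[b,a]F(x)=\int_0^\infty\!\!\int_0^\infty F(x+\eps u)\,a(x,\eps u,\eps z)\,
(uz)^{k-3/2}\,b(u+z)\,du\,dz .
\]
The amplitudes are
\[
a=\frac{W\chi\,\E(v_-\E+q)}{2N\Lambda\sqrt{\beta\kappa}},\qquad
\tilde a=\frac{W\chi\,\E(v_-\E-q)}{2N\Lambda\sqrt{\beta\kappa}},\qquad
\hat a=\frac{W\chi\sqrt{\beta\kappa}}{NP_*}.
\]
Here $N,\Lambda,P_*,v_-$ are taken at $(x,c)$, while $W$ and $\beta$ are taken at $y$, and $\chi=\chi((y-y_-)/d)$. In $\tilde a$ the quantities $W,\E,q,\kappa$ belong to the orbit with inclination $-c$. By Section 3 and (\ref{pos}), the amplitudes and all their derivatives are bounded uniformly in $\eps$. At $u=z=0$ we have
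\[
a=\hat a=1,\qquad \tilde a=0 .
\]
The first two values follow from the definitions of $W$ and $P_*$. The last holds because a spherical orbit of inclination $-c$ has $q=v_-\E$.

To solve (\ref{sys}) we need one estimate for Abel integrals. Put $\xi=x/\eps$ and $D=1-\partial_\xi$. Half-integer powers of $D$ are defined through
\[
D^{-1/2}F(\xi)=\frac1{\sqrt\pi}\int_0^\infty F(\xi+u)\,e^{-u}u^{-1/2}\,du .
\]
The symbol $\|\cdot\|$ denotes the supremum norm on bounded continuous functions.

\medskip
\noindent{\bf Lemma.} {\it Let $k=1$ or $2$. Let $n(\xi,u)$ be smooth for $u\ge0$, and let it and its derivatives decay exponentially in $u$, uniformly in $\xi$. If $k=2$, assume that $n(\xi,0)=0$. Then the operator $KF(\xi)=\int_0^\infty F(\xi+u)\,n(\xi,u)\,u^{-1/2}du$ satisfies}
\[
\|D^{k-1/2}KF\|\le C\,|n|_k\,\|F\|,\qquad
|n|_k=\sum_{l+l'\le k}\int_0^\infty\sup_\xi|\partial_\xi^l\partial_u^{l'}n|\,du .
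\]

\noindent{\it Proof.} We have $D^{-1/2}KF=\int_0^\infty F(\xi+u)\,\Gamma(\xi,u)\,du$, with
\[
\Gamma(\xi,u)=\frac1{\sqrt\pi}\int_0^1
\frac{e^{-su}\,n\big(\xi+su,(1-s)u\big)}{\sqrt{s(1-s)}}\,ds .
\]
Applying $D$ produces the term $\Gamma(\xi,0)F(\xi)$ and replaces $\Gamma$ by $\mathcal L\Gamma$, where $\mathcal L=1-\partial_\xi+\partial_u$. Under the integral over $s$, applying $\mathcal L$ amounts to replacing $n$ by $(1-s)\mathcal Ln$. If $k=2$, the first boundary term vanishes. The boundary term from the $k$th application is at most $\sqrt\pi\sup_\xi|\mathcal L^{k-1}n(\xi,0)|\,\|F\|$. In the remaining integral, one factor $1-s$ cancels the Jacobian of $u\mapsto(1-s)u$. That integral is therefore at most $\sqrt\pi\,\|F\|\int\sup_\xi|\mathcal L^kn|\,du$. Both bounds are at most $C|n|_k\|F\|$. \hfill$\Box$
\medskip

The operator $K_k[b,a]$ has the form in the lemma, with
\[
n(\xi,u)=u^{k-1}\int_0^\infty a(\eps\xi,\eps u,\eps z)\,z^{k-3/2}\,b(u+z)\,dz .
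\]
We compare (\ref{sys}) with a model system obtained by two replacements. First replace each amplitude by its value at $u=z=0$. The difference, and its derivatives in $\xi$ and $u$ up to second order, are bounded by $C\eps(1+u+z)$. So the change in $n$ has $|n|_k\le C_\delta\,\eps$. Then drop the factor $1-\chi(u/\delta)$ from $b_i$. This change in $n$ is independent of $\xi$ and supported in $u\le\delta$, and it obeys $|\partial_u^ln|\le C\delta^{2k-3/2-l}$. So it has $|n|_k\le C\delta^{1/2}$.

Put $D_i=1-s_i\partial_\xi$. With general right-hand sides, the model system is
\[
D_1^{-1/2}F_1+D_2^{-1/2}F_2=X,\qquad
\tfrac14s_1^2D_1^{-3/2}F_1+\tfrac14s_2^2D_2^{-3/2}F_2=Y .
\]
These operators are commuting Fourier multipliers. With $s_3=s_1s_2/(s_1+s_2)$ we have $s_2^2D_1-s_1^2D_2=(s_2^2-s_1^2)D_3$, and the solution is
\begin{equation}\label{inv}
F_1=\frac{D_1^{3/2}D_3^{-1}(s_2^2X-4D_2Y)}{s_2^2-s_1^2},\qquad
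F_2=\frac{D_2^{3/2}D_3^{-1}(4D_1Y-s_1^2X)}{s_2^2-s_1^2}.
\end{equation}
The operators $D_iD_3^{-1}$ and $D_iD^{-1}$ are bounded, each being a constant plus a convolution with an exponential. The operators $D_i^{1/2}D^{-1/2}$ are bounded by the lemma, after rescaling $\xi$. Hence
\begin{equation}\label{invb}
\|F_1\|+\|F_2\|\le C\big(\|D^{1/2}X\|+\|D^{3/2}Y\|\big).
\end{equation}

Let $F^0$ be the solution (\ref{inv}) for $(X,Y)=(1,H)$. The $\xi$-derivatives of $H$ are $O(\eps)$. Also, $D_i^{3/2}D_3^{-1}$ is the product of the differential operator $D_i^2$ and an average with finite first moment. Therefore
\[
F^0_1=\frac{s_2^2-4H}{s_2^2-s_1^2}+O(\eps),\qquad
F^0_2=\frac{4H-s_1^2}{s_2^2-s_1^2}+O(\eps).
\]
By the choice of $s_1$ and $s_2$, both leading terms are bounded below by a positive constant.

Applying the inverse (\ref{inv}) to the exact system (\ref{sys}) puts it in the form $F=F^0-\mathcal TF$. By the lemma and (\ref{invb}),
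\[
\|\mathcal T\|\le C\delta^{1/2}+C_\delta\,\eps .
\]
We choose first $\delta$ and then $\eps_0$ small. The series
\[
F=\sum_{l\ge0}(-\mathcal T)^lF^0
\]
then converges uniformly in $(x,c)$. Its sum is as close to $F^0$ as we please, so it is positive.

It remains to check smoothness. At fixed $c$, regard (\ref{sys}) as a system for $F(\cdot,c)$ and $F(\cdot,-c)$, and conjugate $\mathcal T$ by a translation of $\xi$. All derivatives of the amplitudes are bounded. By the lemma, the conjugated operator therefore depends smoothly, in operator norm, on the translation and on $c$. So does the inverse of $1+\mathcal T$. Since $F^0$ is smooth with bounded derivatives, $F$ is smooth in $(x,c)$.

We have now proved (\ref{EV}) for $r>0$. Its left side is smooth at the center, and $\int f\,d^3p\le G^{00}/8\pi$, so $f$ is locally integrable there. Every occupied orbit has a positive pericenter radius. This completes the proof of the theorem.

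\section{Conclusions}

The gravitational dipole exists as an exact, regular and causal space-time. It can be generated by identical free particles on slightly eccentric inclined orbits, more of which revolve one way than the other. The assumptions $M=mr$ and $J=jr$ of \cite{Pus} hold exactly outside a core, for any $j$ and any $0<m<1/3$. The same construction gives rotating Einstein--Vlasov solutions with prescribed mass and angular momentum profiles and integrable geodesics. With non-negative pressures, spin cannot be completely separated from mass: the smallest possible growth exponent of the mass term is $1/3$, and it is attained.

Our results have some limitations. The gas extends to infinity, even when its total mass is finite. The metric is explicit, but the distribution function is given by a convergent series. In our examples this function is unbounded near the center, where the speeds tend to zero while the density stays positive. We have not treated the endpoint $m=1/3$ or the stability of the solutions.

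\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Write (\ref{metric}) as $g_3+\Phi^2(d\phi+\mathcal A)^2$, with $\Phi=r\sin\theta$ and $\mathcal A=-\omega\,dt$. Up to antisymmetry, the only frame component of $\mathcal F=d\mathcal A$ is $\mathcal F_{01}=-6J/r^4$. By the Kaluza--Klein formulas, the Ricci tensor differs from that of the static metric with $\omega=0$ by
\[
\Delta R_{ab}=-\tfrac12\Phi^2\mathcal F_{ae}\mathcal F_b{}^e,\quad
\Delta R_{33}=\tfrac14\Phi^2\mathcal F_{ab}\mathcal F^{ab},\quad
\Delta R_{a3}=\tfrac12\Phi^{-2}\nabla^b(\Phi^3\mathcal F_{ab}),
\]
where $a,b,e\in\{0,1,2\}$ and $\nabla$ is the connection of $g_3$. With $\sigma=9J^2/r^4$ this gives
\[
\Delta R_{00}=\Delta R_{33}=-\Delta R_{11}=-\frac{2\sigma\sin^2\theta}{r^2},\qquad
\Delta R_{03}=-\frac{3\sqrt h\,J'\sin\theta}{r^3}.
\]
Adding the usual spherical terms, we find that the non-zero components of the Einstein tensor are
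\begin{equation}\label{G}
\begin{aligned}
r^2G^{00}&=2M'-\sigma\sin^2\theta,\qquad& r^2G^{03}&=3\sqrt h\,J'\sin\theta/r,\\
r^2G^{11}&=P_0+\sigma\sin^2\theta,& r^2G^{22}&=\tau-\sigma\sin^2\theta,\\
r^2G^{33}&=\tau-3\sigma\sin^2\theta,
\end{aligned}
\end{equation}
where
\[
P_0=h(1+2\beta)-1,\qquad \tau=h(\dot\beta+\beta^2)+\tfrac12\dot h(1+\beta).
\]
For the choice (\ref{beta}), $P_0=2\eps^2MM'/r$. Using $2M'=1-h-\dot h$ and (\ref{defs}), one checks directly that
\begin{gather}
\dot P_0+\beta P_0=2\tau-2\beta M',\label{B0}\\
\dot\sigma=3w\sqrt h\,J'/r-4\sigma.\label{B2}
\end{gather}
These are the coefficients of $c^0$ and $c^2$ in (\ref{cons}) for the functions (\ref{target}).

For $B=1$, the metric (\ref{pus}) differs by $O(A^2/r^2)$ in Cartesian components from (\ref{metric}) with $N=h=1$ and $\omega=A/r^2$, for which $J=Ar/3$. Hence it has $G^{03}=A\sin\theta/r^3+O(r^{-4})$, and its other components are $O(r^{-4})$. For the null vector $k=e_0+{\rm sign}(A)\,e_3$,
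\[
G_{ab}k^ak^b=-2|A|\sin\theta/r^3+O(r^{-4}).
\]
The null energy condition thus fails at large $r$ in every direction off the axis.

\end{document}
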